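\documentclass[a4paper,reqno]{amsart}
\usepackage[parfill]{parskip}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mr}[1]{\mathring{#1}}
\newcommand{\rmf}[1]{\mathring{\mathfrak{#1}}}
\newcommand{\tmf}[1]{\tilde{\mathfrak{#1}}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bQ}{\mathbf{Q}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

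\title[A short proof of the $QQ$-system]{A short proof of the $QQ$-system for Feigin-Frenkel-Hernandez Opers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Masoero and Raimondo proved that the connection coefficients of Feigin-Frenkel-Hernandez opers solve the $QQ$-system of the quantum Drinfeld-Sokolov model. They also proved that these opers have no additional singularities when the affine algebra is twisted. We give short, self-contained proofs of both theorems for all types at once. The spectral properties of the cyclic element, originally checked type by type in the twisted case, follow from a count of roots. The analysis at infinity reduces to one Volterra equation. We also compute an exponential factor which must be inserted in the $QQ$-system for a discrete set of values of the parameter $k$.
\end{abstract}

\maketitle

\tableofcontents

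\section{Introduction}
This paper gives a short proof of the main theorem of Masoero and Raimondo \cite{MR}: Feigin-Frenkel-Hernandez (FFH) opers \cite{FF,FH} produce entire solutions of the $QQ$-system, and hence of the Bethe equations.

Let $\tmf g$ be a simply-laced simple Lie algebra and $\sigma$ a diagram automorphism of order $r\in\{1,2,3\}$, other than the flip of $A_{2n}$. The algebras $\mf g=\tmf g^{(r)}$ so obtained are the Langlands duals of the untwisted affine algebras. We write $h$ for the Coxeter number of $\mf g$, and $\rmf g=\rmf n^-\oplus\rmf h\oplus\rmf n^+$ for the subalgebra of $\tmf g$ fixed by $\sigma$. We study the operators
\begin{equation}\label{eq:L}
\mc L=z\partial_z+\mr f+\ell+(z+\la z^k)v_\theta+\sum_{j\in J}\frac{rz^r}{z^r-w_j^r}\left(-\theta^\vee+X(j)\right),
\end{equation}
where $z$ lies on the universal cover of $\bb C^\times$, $\la\in\bb C$, and:
\begin{itemize}
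\item $\mr f\in\rmf n^-$ is the sum of the negative Chevalley generators, $\theta$ is the highest short root of $\rmf g$, and $\theta^\vee$ is its coroot;
\item $v_\theta$ is a highest weight vector, of weight $\theta$, of the $\rmf g$-module $\{x\in\tmf g\,|\,\sigma x=\e x\}$, with $\e=e^{2\pi\ii/r}$;
\item $0<k<1$, $\ell\in\rmf h$, $J$ is finite, $X(j)\in\rmf n^+$, and the numbers $w_j^r$ are distinct and non-zero.
\end{itemize}
This is the loop realisation of \cite{MR}; the meromorphic form is recovered in the variables $z$ and $u=\la z^k$. We call $\mc L$ an \emph{FFH connection} if it has trivial monodromy, meaning that for every $\la$, and in every finite dimensional $\tmf g$-module, all solutions are single-valued around each pole.

\subsection{Main results and structure of the paper}

\subsubsection*{Section \ref{sec:lie}. The cyclic element}
We need the eigenvalue of largest real part of $\mr f+e^{2\pi\ii t}v_\theta$ in each fundamental module. As $t$ grows, this eigenvalue jumps only when the real part of a root changes sign. Symmetry forces at least $nrh$ jumps in a period, where $n$ is the rank of $\rmf g$, and $\tmf g$ has exactly $nrh$ roots. There are therefore no other jumps, and Theorem \ref{thm:cyclic} follows.

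\subsubsection*{Section \ref{sec:QQ}. The $QQ$-system}
We construct Frobenius solutions at $0$ and subdominant solutions at $\infty$. For generic $\ell$ and every $w$ in the Weyl group of $\rmf g$, Theorem \ref{thm:QQ} states that the connection coefficients satisfy
\begin{equation}\label{eq:QQ}
\begin{split}
E_i(\la)\prod_{j\in\mr I}\prod_{s=0}^{B_{ij}-1}Q_w^{(j)}\big(q^{\frac{B_{ij}-1-2s}{r}}\la\big)
&=\gamma_i\,Q_w^{(i)}(q^{D_i}\la)\,\widetilde Q_w^{(i)}(q^{-D_i}\la)\\
&\quad-\gamma_i^{-1}Q_w^{(i)}(q^{-D_i}\la)\,\widetilde Q_w^{(i)}(q^{D_i}\la)
\end{split}
\end{equation}
for $i\in\mr I$. The Lie data $\mr I,B_{ij},D_i,\alpha_i$ are defined in Section \ref{sec:lie}, and
\begin{equation}\label{eq:q}
q^t=e^{\pi\ii(k-1)t}\quad(t\in\bb R),\qquad\gamma_i=e^{\pi\ii D_i\langle\ell,w\alpha_i\rangle}.
\end{equation}
The factor $E_i$ equals $1$ unless $\frac1{h(1-k)}$ is an integer. In that case it is an explicit exponential, which is missing from the statement in \cite{MR} and cannot be dropped. Remark \ref{rem:compare} compares the two statements.

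\subsubsection*{Section \ref{sec:mono}. Trivial monodromy}
If $r>1$, trivial monodromy forces $J=\emptyset$. The proof looks at one value of $\la$, the one for which $z+\la z^k$ vanishes at $w_j$. The same local normal form gives the known algebraic equations for $r=1$.

The full bases at infinity, the Stokes matrices and the geometric theory of opers developed in \cite{MR} are not needed for these theorems, and we do not treat them.

\subsection{Discussion of the literature}
The subject began with \cite{DT,BLZ}. The route to the Bethe equations through a $\Psi$-system is due to \cite{DDMST,Sun,MRV1,MRV2}. We follow it, and we take from \cite{MRV1,MRV2,MR} the map $m_i$ and the gauge used at infinity.

The proof in \cite{MR} imports three results. The spectrum of the cyclic element comes from \cite{MRV1} for $r=1$, where Coxeter elements and Perron-Frobenius theory are used, and from a case-by-case study in \cite{MRV2} for $r>1$. The asymptotics come from the Levinson theorem on complex domains of \cite{CGM}, and the Frobenius solutions from \cite{MR20}. Zeitlin \cite{Ze} has recently given another proof for $r=1$. It uses group-valued frames at both $0$ and $\infty$, the Steinberg form of the shifted monodromy, and an identity between generalised minors. His relations carry a coefficient which plays the role of $E_i$, and he announces the twisted case for a companion paper. The present proof uses none of these results. Like \cite{Ze} it has a group-valued frame at $0$, but it needs no frame at $\infty$ and no Stokes data.

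The order in which a rotating line meets the roots projected on the Coxeter plane is a classical topic \cite{St,Ko}. See \cite{Sp,BM} for twisted and regular elements, where the same count of roots computes lengths, and \cite{GH,HJ} for applications to Stokes data. Our observation is that this count, together with the fact that the Dynkin diagram is a tree, supplies all the algebra behind \eqref{eq:QQ}. Integral equations for subdominant solutions are classical \cite{CL}. The normal form in Section \ref{sec:mono} is that of \cite{BV}, already used in \cite{MR20,MR}; there, our contribution is the choice of $\la$.

\section{Lie algebra preliminaries}\label{sec:lie}

\subsection{The algebras $\tmf g$ and $\rmf g$}
The facts in this subsection are standard \cite[Chapters 7, 8]{Kac}. Let $\tilde I$ be the set of nodes of the Dynkin diagram of $\tmf g$, and write $i\sim j$ for adjacent nodes. Let $e_i,f_i,\alpha_i^\vee,\alpha_i,\omega_i$ ($i\in\tilde I$) be the Chevalley generators, simple coroots, simple roots and fundamental weights. The simply connected group of $\tmf g$ is denoted by $G$. Define $\rho^\vee\in\rmf h$ by $\alpha_i(\rho^\vee)=1$ for all $i$. Then $\mr f=\sum_if_i$ and
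\[
[\rho^\vee,\mr f]=-\mr f,\qquad[\rho^\vee,v_\theta]=(h-1)v_\theta,\qquad[\rmf n^+,v_\theta]=0.
\]

Let $\mr I\subset\tilde I$ be a set of representatives of the $n$ orbits of $\sigma$. Let $rD_i$ be the cardinality of the orbit of $i$, so that $D_i\in\{1,\frac1r\}$. Let $B_{ij}$ be the number of neighbours of $i$ in the orbit of $j$. For $i\sim j$ we have $B_{ij}=r$ if $D_i<D_j$, and $B_{ij}=1$ otherwise. The orbits of nodes and of edges form a tree, the \emph{folded diagram}.

The number of roots of $\tmf g$ is
\begin{equation}\label{eq:roots}
nrh=\sum_{i\in\tilde I}\frac h{D_i}.
\end{equation}
For $r=1$ this is Coxeter's formula \cite{St}. For $A_{2n-1}^{(2)}$, $D_{n+1}^{(2)}$, $E_6^{(2)}$, $D_4^{(3)}$ it is read off from $h=2n-1,\,n+1,\,9,\,4$.

\subsection{Fundamental modules}
Let $V_i$ be the irreducible $\tmf g$-module with highest weight $\omega_i$ and highest weight vector $v_i$. We have $f_jv_i=0$ unless $j=i$, and $f_jf_iv_i=0$ unless $j\sim i$. Hence:
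\begin{itemize}
\item[(W)] the weights $\omega_i$ and $\omega_i-\alpha_i$ of $V_i$ have multiplicity one, and every other weight is $\leq\omega_i-\alpha_i-\alpha_j$ for some $j\sim i$.
\end{itemize}
In $\bigwedge^2V_i$, the vector $v_i\wedge f_iv_i$ is a highest weight vector, and it spans the space of weight $2\omega_i-\alpha_i=\sum_{j\sim i}\omega_j$. By complete reducibility there is a morphism of modules
\begin{equation}\label{eq:mi}
m_i:\bigwedge\nolimits^2V_i\to\bigotimes_{j\sim i}V_j,\qquad m_i(v_i\wedge f_iv_i)=\bigotimes_{j\sim i}v_j.
\end{equation}
We also denote by $\sigma$ the linear isomorphism $V_i\to V_{\sigma(i)}$ such that $\sigma v_i=v_{\sigma(i)}$ and $\sigma(xv)=\sigma(x)\sigma(v)$.

\subsection{The cyclic element}
Put $\Lambda(t)=\mr f+e^{2\pi\ii t}v_\theta$ and $\Lambda=\Lambda(0)$. Then
\begin{equation}\label{eq:Lambda}
\Lambda(t)=e^{2\pi\ii t/h}\Ad\big(e^{2\pi\ii t\rho^\vee/h}\big)\Lambda,\qquad\sigma\Lambda(t)=\Lambda(t+\tfrac1r).
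\end{equation}
The element $\Lambda$ is regular and semisimple \cite{Ko,Kac}; we recall why. It is regular because $\Lambda(t)$ tends to the regular element $\mr f$ as $t\to\ii\infty$. Let $*$ be the Hermitian adjoint with $e_i^*=f_i$. Then $[v_\theta,v_\theta^*]$ is a positive multiple of $\theta^\vee$, say $\sum_ic_i^2\alpha_i^\vee$ with $c_i=c_{\sigma(i)}>0$. The element $\sum_ic_if_i+v_\theta$ commutes with its adjoint, so it is semisimple, and $\exp\rmf h$ conjugates it to a multiple of $\Lambda$.

\begin{definition}
An eigenvalue is \emph{leading} if it is simple and its real part exceeds that of every other eigenvalue. It is \emph{maximal} if it is leading and real.
\end{definition}

\begin{theorem}\label{thm:cyclic}
There are numbers $\mu_i=\mu_{\sigma(i)}>0$ and cosets $K_i=\kappa_i+D_i\bb Z\subset\bb R$, with $K_{\sigma(i)}=K_i+\frac1r$, such that the following holds for every $i\in\tilde I$. For $\kappa\in K_i$ put $\nu_{i,\kappa}=\mu_ie^{-2\pi\ii\kappa/h}$.
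\begin{enumerate}[(i)]
\item $\Lambda(t)$ has a leading eigenvalue in $V_i$ if and only if $|t-\kappa|<D_i/2$ for some $\kappa\in K_i$. This eigenvalue is $e^{2\pi\ii t/h}\nu_{i,\kappa}$. In particular, it is maximal exactly when $t\in K_i$.
\item Let $t\in K_i+D_i/2$ and $t_\pm=t\pm D_i/2$. For each $j\sim i$ there is $t_j\in K_j$ with $|t-t_j|<D_j/2$. For some $g\in G$, the vectors $gv_i$, $gf_iv_i$, $gv_j$ are eigenvectors of $\Lambda$ with eigenvalues $\nu_{i,t_-}$, $\nu_{i,t_+}$, $\nu_{j,t_j}$, and
\begin{equation}\label{eq:nu}
\nu_{i,t_-}+\nu_{i,t_+}=\sum_{j\sim i}\nu_{j,t_j}.
\end{equation}
\item As $j'$ runs over the neighbours of $i$ in the orbit of $j$, the difference $t_{j'}-t$ runs over the numbers $\frac{B_{ij}-1-2s}{2r}$, $0\leq s<B_{ij}$.
\end{enumerate}
\end{theorem}

\begin{proof}
In this proof, roots and weights refer to the Cartan subalgebra which centralises $\Lambda$. For a weight $\omega$ put $F_t(\omega)=\Re\big(e^{2\pi\ii t/h}\omega(\Lambda)\big)$. By \eqref{eq:Lambda}, these numbers are the real parts of the eigenvalues of $\Lambda(t)$.

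For a root $\alpha$, the function $t\mapsto F_t(\alpha)$ is a non-zero sinusoid of period $h$. We say that $\alpha$ \emph{falls} at $t$ if this function passes there from positive to negative values. Each root falls exactly once in $[0,h)$. The roots on which $F$ is positive just before $t$ form a positive system. It is the image of the standard one under some $g\in G$, and we let $\alpha_j^t,\omega_j^t$ be the images of $\alpha_j,\omega_j$.

\emph{The count.} Let $T_i$ be the discrete set of those $t$ at which $\alpha_i^t$ falls, that is, at which $F_t(\alpha_i^t)=0$. By (W), $t\notin T_i$ if and only if $\Lambda(t)$ has a leading eigenvalue in $V_i$.

By \eqref{eq:Lambda}, the spectrum of $\Lambda(t)$ in $V_i$ is that of $\Lambda(t+\frac1r)$ in $V_{\sigma(i)}$. Thus $T_{\sigma(i)}=T_i+\frac1r$, and both $T_i$ and the leading eigenvalue are $D_i$-periodic. On an interval disjoint from $T_i$, the leading eigenvalue is a constant times $e^{2\pi\ii t/h}$. Its real part is positive, since the trace is zero. As $e^{2\pi\ii D_i/h}\neq1$, the set $T_i$ is not empty, so it has at least $h/D_i$ points in $[0,h)$. Therefore
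\[
\#\{\text{roots}\}\;\geq\;\sum_{i\in\tilde I}\#\big(T_i\cap[0,h)\big)\;\geq\;\sum_{i\in\tilde I}\frac h{D_i}.
\]
By \eqref{eq:roots} both inequalities are equalities. Hence each $T_i$ is a single coset of $D_i\bb Z$, and every root which falls at $t$ is one of the $\alpha_j^t$.

(i) Put $K_i=T_i+D_i/2$. For $\kappa\in K_i$ and $|t-\kappa|<D_i/2$, the leading eigenvalue is $\mu_ie^{2\pi\ii(t-\kappa)/h}$, where $\mu_i\in\bb C$ depends only on the orbit of $i$. The largest real part of an eigenvalue is continuous across $T_i$, so $\Re(\mu_ie^{\pi\ii D_i/h})=\Re(\mu_ie^{-\pi\ii D_i/h})$. Thus $\mu_i$ is real, hence positive.

(ii) Here $t\in T_i$. If $j\sim i$ then $t\notin T_j$, since otherwise the non-simple root $\alpha_i^t+\alpha_j^t$ would fall. This gives $t_j$, and $\omega_j^t(\Lambda)=\nu_{j,t_j}$. By (W), the only weights of $V_i$ which maximise $F_t$ are $\omega_i^t$ and $\omega_i^t-\alpha_i^t$. The first is leading just before $t$ and the second just after, so their values on $\Lambda$ are $\nu_{i,t_-}$ and $\nu_{i,t_+}$. The vectors $gv_i$, $gf_iv_i$, $gv_j$ have weights $\omega_i^t$, $\omega_i^t-\alpha_i^t$, $\omega_j^t$, and \eqref{eq:nu} follows from $2\omega_i^t-\alpha_i^t=\sum_{j\sim i}\omega_j^t$.

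(iii) Let $j\sim i$. The differences in question are
\[
\delta+\frac{B_{ij}-1-2s}{2r},\quad0\leq s<B_{ij},\qquad\text{for some }|\delta|<\tfrac12\min(D_i,D_j).
\]
This is clear if $B_{ij}=1$. Otherwise it holds because the $t_{j'}$ are $r$ consecutive points of $\kappa_j+\frac1r\bb Z$ in $(t-\frac12,t+\frac12)$. In both cases
\[
\delta\equiv\kappa_j-\kappa_i-\tfrac12\max(D_i,D_j)\pmod{\min(D_i,D_j)}.
\]
So the condition $\delta=0$ is independent of $t$, invariant under $\sigma$, and symmetric in $i$ and $j$. It is a property of an edge of the folded diagram.

Multiply \eqref{eq:nu} by $e^{2\pi\ii t/h}$. The left side becomes real. Each edge of the folded diagram at $i$ contributes to the right side a positive multiple of $e^{-2\pi\ii\delta/h}$, which is real only if $\delta=0$. Hence no node meets exactly one edge with $\delta\neq0$. A non-empty set of edges of a tree has an end, so $\delta=0$ on every edge.
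\end{proof}

\section{FFH connections and the $QQ$-system}\label{sec:QQ}
In this section $\mc L$ is an FFH connection. Every local solution then extends to the universal cover of $\bb C^\times$ with the poles removed, and holomorphic dependence on $\la$ is preserved. The symbol $\doteq$ means equality up to a non-zero factor independent of $z$ and $\la$.

Write
\[
\mc L=z\partial_z+A(z,\la z^k),\qquad A(z,u)=\mr f+\eta(z)+(z+u)v_\theta.
\]
Here $\eta$ is a rational function of $z^r$ with values in $\rmf h\oplus\rmf n^+$, regular at $\infty$, and $\eta(0)=\ell$. The rotation
\[
R_t(z,\la)=(e^{2\pi\ii t}z,q^{-2t}\la)
\]
multiplies both $z$ and $\la z^k$ by $e^{2\pi\ii t}$. Since $\sigma A(z,u)=A(\e z,\e u)$, the map $\Psi\mapsto\sigma\Psi\circ R_{-1/r}$ sends solutions in $V_i$ to solutions in $V_{\sigma(i)}$.

\subsection{Frobenius solutions}

\begin{definition}
We call $\ell$ \emph{generic} if $\alpha(\ell)\notin\bb Z_{\geq0}+k\bb Z_{\geq0}$ for every root $\alpha$ of $\tmf g$.
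\end{definition}

The hypothesis of \cite{MR} implies this one. It requires $\mr f+\ell$ to be semisimple, which forces $\alpha(\ell)\neq0$. It also forbids the non-zero values in $\bb Z_{\geq0}+k\bb Z_{\geq0}$ for all differences of eigenvalues of $\ell$ in $V_i$, and each $\alpha(\ell)$ is such a difference.

\begin{proposition}\label{prop:zero}
Let $\ell$ be generic. There is a $G$-valued solution of $\mc L\Phi=0$ of the form $\Phi(z,\la)=H(z,\la z^k)z^{-\ell}$, where $H(z,u)$ is holomorphic for $|z|<\min_j|w_j|$ and $u\in\bb C$, such that
\begin{equation}\label{eq:Phisym}
\sigma\Phi=(\Phi\circ R_{1/r})\,e^{2\pi\ii\ell/r}.
\end{equation}
\end{proposition}

\begin{proof}
Regard $G$ as a matrix group and put $\mc E=z\partial_z+ku\partial_u$. We must solve
\begin{equation}\label{eq:H}
\mc EH+AH=H\ell.
\end{equation}
Since $\ell$ is regular, some $g_0\in\exp\rmf n^-$ satisfies $\Ad(g_0)\ell=\mr f+\ell$. This constant gauge is fixed by $\sigma$, so we may assume that $A(0,0)=\ell$ and ask that $H(0,0)=1$.

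Give the monomial $z^mu^l\neq1$ the degree $m+kl$. The gauge $\exp(z^mu^ly)$ adds $(m+kl+\ad\ell)y$ to its coefficient in $A$, and otherwise changes only terms of higher degree. This operator is invertible, by genericity. To prove existence we may thus assume, after finitely many gauges, that $A-\ell$ has no terms of degree less than a fixed $C>\max_\alpha|\alpha(\ell)|$. The coefficient of the linear equation
\[
\partial_\tau U=-\tau^{-1}\Ad(\tau^\ell)\big(A(\tau z,\tau^ku)-\ell\big)\,U,\qquad U|_{\tau=0}=1,
\]
is then integrable on $[0,1]$, locally uniformly in $(z,u)$. Its solution is $G$-valued and holomorphic in $(z,u)$. Put $H=U|_{\tau=1}$. Rescaling $\tau$ gives $U=\tau^\ell H(\tau z,\tau^ku)\tau^{-\ell}$, and differentiating at $\tau=1$ gives \eqref{eq:H}.

If $He^Y$, with $Y(0,0)=0$, is a second solution near the origin, then $(\mc E+\ad\ell)Y=0$, so $Y=0$ by genericity. This uniqueness yields $\sigma H(z,u)=H(\e z,\e u)$, which is \eqref{eq:Phisym}.
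\end{proof}

If $v\in V_i$ has weight $\omega$, then $\Phi v$ is $z^{-\omega(\ell)}$ times a convergent series in $z$ and $\la z^k$, whose constant term is an eigenvector of $\mr f+\ell$. These are the Frobenius solutions of \cite{MR}.

\subsection{Subdominant solutions}
Put $p=z+\la z^k$. For $|\la z^{k-1}|<1$ define
\[
S(z,\la)=\sum_{l\geq0}\binom{1/h}{l}\la^l\,\frac{z^{1/h-l(1-k)}}{1/h-l(1-k)},
\]
where a fraction with exponent zero is replaced by $\log z$. Thus $z\partial_zS=p^{1/h}$. Let $\beta(\la)$ be the coefficient of $\log z$. It equals $\binom{1/h}{N}\la^N$ if $N=\frac1{h(1-k)}$ is an integer, and it vanishes otherwise. Term by term,
\begin{equation}\label{eq:Ssym}
S\circ R_t=e^{2\pi\ii t/h}\big(S+2\pi\ii t\beta(\la)\big),\qquad\beta(q^{2t}\la)=e^{-2\pi\ii t/h}\beta(\la).
\end{equation}

\begin{proposition}\label{prop:infty}
Let $V$ be a finite dimensional $\tmf g$-module, and let $\psi\in V$ be an eigenvector of $\Lambda$ with eigenvalue $\nu$. Suppose that $e^{2\pi\ii t/h}\nu$ is the leading eigenvalue of $\Lambda(t)$. For each $\la$ there is a unique solution of $\mc L\Psi=0$ such that
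\begin{equation}\label{eq:limit}
e^{\nu S}z^{-\rho^\vee/h}\Psi\longrightarrow\psi
\end{equation}
as $z\to\infty$ on the ray $\arg z=2\pi t$. It is entire in $\la$, and \eqref{eq:limit} holds on every ray with $|\arg z-2\pi t|<\pi h$.
\end{proposition}

\begin{proof}
Let $\la$ vary in a bounded disc; all estimates are uniform there. Choose a combination $\xi\in\rmf n^+$ of the $e_i$ such that $[\xi,\mr f]=\rho^\vee/h+\ell-r|J|\theta^\vee$. The constant gauge $e^\xi$ fixes $v_\theta$ and turns the Cartan part of $\eta(\infty)$ into $-\rho^\vee/h$. Next, the gauge $p^{\rho^\vee/h}$ turns $\mr f+pv_\theta$ into $p^{1/h}\Lambda$, multiplies $\rmf n^+$ by $O(z^{-1/h})$, and adds $(1+O(z^{k-1}))\rho^\vee/h$. Hence the substitution
\[
\Psi=e^\xi p^{\rho^\vee/h}e^{-\nu S}\phi,\qquad z=e^{2\pi\ii t}y^h
\]
gives, with $\delta=\min\{1,h(1-k)\}$,
\begin{equation}\label{eq:phi}
\partial_y\phi+(\partial_yS)(\Lambda-\nu)\phi+\mc R\phi=0,\qquad\mc R=O(|y|^{-1-\delta}).
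\end{equation}
As $z^{-\rho^\vee/h}e^\xi p^{\rho^\vee/h}\to1$, condition \eqref{eq:limit} says that $\phi\to\psi$.

Let $d(y)$ be the distance from $y$ to $(-\infty,0]$. The domain $\Omega=\{d(y)>M\}$ is stable under positive real translations. On it consider
\begin{equation}\label{eq:volterra}
\phi(y)=\psi+\int_0^\infty e^{(S(y+\tau)-S(y))(\Lambda-\nu)}\,\mc R(y+\tau)\,\phi(y+\tau)\,d\tau.
\end{equation}
We have $S(y+\tau)-S(y)=he^{2\pi\ii t/h}\tau(1+o(1))$ uniformly as $M\to\infty$. Every non-zero eigenvalue of the diagonalisable matrix $e^{2\pi\ii t/h}(\Lambda-\nu)$ has negative real part. So the exponential in \eqref{eq:volterra} is uniformly bounded for large $M$. Moreover,
\[
\int_0^\infty|y+\tau|^{-1-\delta}d\tau=O\big(d(y)^{-\delta}\big).
\]
For large $M$, the integral operator is therefore a contraction on bounded functions holomorphic in $y\in\Omega$ and in $\la$. The solution of \eqref{eq:volterra} solves \eqref{eq:phi}, and $\phi-\psi=O(d(y)^{-\delta})$. This tends to zero on every ray with $|\arg y|<\pi$.

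Suppose that a solution of \eqref{eq:phi} tends to $0$ as $y\to+\infty$. By variation of constants it satisfies \eqref{eq:volterra}, with $\psi=0$, on a real half-line. It vanishes by the same contraction estimate. This proves uniqueness, and shows that the solutions built on different discs of the $\la$-plane agree.
\end{proof}

For $\kappa\in K_i$, let $\Psi^0_{i,\kappa}$ be the solution given by Proposition \ref{prop:infty} for $V=V_i$, $t=\kappa$ and $\nu=\nu_{i,\kappa}$. The \emph{subdominant solution} is
\begin{equation}\label{eq:Psidef}
\Psi_{i,\kappa}=e^{2\pi\ii\kappa\,\nu_{i,\kappa}\beta(\la)}\,\Psi^0_{i,\kappa}.
\end{equation}
By \eqref{eq:Lambda} and \eqref{eq:Ssym}, it is characterised up to a constant factor by
\begin{equation}\label{eq:Psinorm}
\Psi_{i,\kappa}\circ R_\kappa=z^{\rho^\vee/h}\big(\psi+o(1)\big)e^{-\mu_iS},\qquad z\to+\infty,
\end{equation}
where $\psi$ is now an eigenvector for the maximal eigenvalue of $\Lambda(\kappa)$. This is the normalisation used in \cite{MR}. Applying $\sigma$ to \eqref{eq:Psinorm} gives
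\begin{equation}\label{eq:Psisym}
\sigma\Psi_{i,\kappa}\doteq\Psi_{\sigma(i),\kappa+1/r}\circ R_{1/r}.
\end{equation}

\subsection{$Q$ functions}
Let $\ell$ be generic. Since $\Phi^{-1}\Psi_{i,\kappa}$ does not depend on $z$, the formula
\begin{equation}\label{eq:Qdef}
\Psi_{i,\kappa}(z,\la)=\Phi(z,\la)\,\bQ_{i,\kappa}(q^{2\kappa}\la)
\end{equation}
defines an entire function $\bQ_{i,\kappa}:\bb C\to V_i$. From \eqref{eq:Phisym} and \eqref{eq:Psisym},
\begin{equation}\label{eq:Qsym}
\bQ_{\sigma(i),\kappa+1/r}\doteq e^{2\pi\ii\ell/r}\,\sigma\bQ_{i,\kappa}.
\end{equation}

Let $w$ belong to the Weyl group of $\rmf g$, and lift it to an element $\dot w$ of the connected subgroup of $G$ with Lie algebra $\rmf g$. Then $\dot w$ is fixed by $\sigma$. It normalises the centraliser of $\rmf h$, which is the standard Cartan subalgebra of $\tmf g$.

\begin{definition}
For $i\in\mr I$, the functions $Q_w^{(i)}$ and $\widetilde Q_w^{(i)}$ are the coefficients of $\dot wv_i$ and $\dot wf_iv_i$ in the weight decomposition of $\bQ_{i,\kappa_i}$.
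\end{definition}

They are the coefficients of the subdominant solution along the Frobenius solutions $\chi_w^{(i)}=\Phi\dot wv_i$ and $\widetilde\chi_w^{(i)}=\Phi\dot wf_iv_i$, of weights $w\omega_i$ and $w(\omega_i-\alpha_i)$.

\subsection{From the $\Psi$-system to the Bethe equations}
With $t$ and $t_j$ as in Theorem \ref{thm:cyclic}(ii), put $E_i(\la)=e^{a_i\beta(\la)}$, where
\[
a_i=2\pi\Big(D_i\mu_i\sin\frac{\pi D_i}h-\sum_{j\sim i}\mu_j(t_j-t)\sin\frac{2\pi(t_j-t)}h\Big).
\]
By Theorem \ref{thm:cyclic}(iii), $a_i$ does not depend on $t$. If $\frac1{h(1-k)}\notin\bb Z$ then $E_i=1$.

\begin{proposition}[$\Psi$-system]
For $t\in K_i+D_i/2$,
\begin{equation}\label{eq:Psisystem}
m_i\big(\Psi_{i,t_-}\wedge\Psi_{i,t_+}\big)\doteq E_i(q^{2t}\la)\bigotimes_{j\sim i}\Psi_{j,t_j}.
\end{equation}
\end{proposition}

\begin{proof}
Normalise $\Psi^0_{i,t_-}$, $\Psi^0_{i,t_+}$, $\Psi^0_{j,t_j}$ by the eigenvectors $gv_i$, $gf_iv_i$, $gv_j$ of Theorem \ref{thm:cyclic}(ii). The numbers $t_\pm,t_j$ are within $\frac12$ of $t$, and $h\geq2$, so all these solutions satisfy \eqref{eq:limit} on the ray $\arg z=2\pi t$. By \eqref{eq:mi} and \eqref{eq:nu}, the two solutions
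\[
m_i\big(\Psi^0_{i,t_-}\wedge\Psi^0_{i,t_+}\big)\qquad\text{and}\qquad\bigotimes_{j\sim i}\Psi^0_{j,t_j}
\]
both satisfy \eqref{eq:limit} on this ray, with $\nu=\sum_{j\sim i}\nu_{j,t_j}$ and $\psi=\bigotimes_{j\sim i}gv_j$. A sum of leading eigenvalues is leading in the tensor product. So the two solutions coincide, by Proposition \ref{prop:infty}. This proves the claim if $\beta=0$.

In general, \eqref{eq:Psidef} produces the factor $e^{2\pi\ii\beta(\la)\Sigma}$, where
\[
\Sigma=t_-\nu_{i,t_-}+t_+\nu_{i,t_+}-\sum_{j\sim i}t_j\nu_{j,t_j}.
\]
By \eqref{eq:nu} we may subtract $t$ from each of the coefficients $t_\pm,t_j$. The differences are symmetric about $0$, by Theorem \ref{thm:cyclic}(iii), and so $2\pi\ii\Sigma=a_ie^{-2\pi\ii t/h}$. By \eqref{eq:Ssym} the factor is $E_i(q^{2t}\la)$.
\end{proof}

\begin{theorem}\label{thm:QQ}
Let $\mc L$ be an FFH connection with $\ell$ generic, and let $w$ belong to the Weyl group of $\rmf g$.
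\begin{enumerate}[1.]
\item After each $\widetilde\chi_w^{(i)}$ is multiplied by a suitable non-zero constant, the entire functions $Q_w^{(i)},\widetilde Q_w^{(i)}$ satisfy the $QQ$-system \eqref{eq:QQ} for all $i\in\mr I$ and $\la\in\bb C$.
\item Let $\la^*$ be a zero of $Q_w^{(i)}$ such that the left side of \eqref{eq:QQ} is non-zero at $q^{-D_i}\la^*$. Put $\overline C_{ij}=D_i(2\delta_{ij}-B_{ij})$. Then the Bethe equations
\begin{equation}\label{eq:bethe}
\prod_{j\in\mr I}e^{2\pi\ii\overline C_{ij}\langle\ell,w\omega_j\rangle}\,\frac{Q_w^{(j)}(q^{\overline C_{ij}}\la^*)}{Q_w^{(j)}(q^{-\overline C_{ij}}\la^*)}=-\frac{E_i(q^{D_i}\la^*)}{E_i(q^{-D_i}\la^*)}
\end{equation}
hold, with denominators cleared if one of them vanishes. The right side is $-1$ when $\frac1{h(1-k)}\notin\bb Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Take $t=\kappa_i+D_i/2$ in \eqref{eq:Psisystem}, apply $\Phi^{-1}\in G$, and replace $\la$ by $q^{-2t}\la$. This gives
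\[
m_i\big(\bQ_{i,\kappa_i}(q^{-D_i}\la)\wedge\bQ_{i,\kappa_i+D_i}(q^{D_i}\la)\big)\doteq E_i(\la)\bigotimes_{j\sim i}\bQ_{j,t_j}\big(q^{2(t_j-t)}\la\big).
\]
We compare the components of weight $w(2\omega_i-\alpha_i)$. The weight spaces in $\bigwedge^2V_i$ and $\bigotimes_{j\sim i}V_j$ are spanned by $\dot wv_i\wedge\dot wf_iv_i$ and by its image $\bigotimes_{j\sim i}\dot wv_j$.

Apply \eqref{eq:Qsym} $rD_i$ times. Since $\sigma^{rD_i}$ fixes $\dot wv_i$ and $\dot wf_iv_i$, the coefficients of these vectors in $\bQ_{i,\kappa_i+D_i}$ are $\gamma_iQ_w^{(i)}$ and $\gamma_i^{-1}\widetilde Q_w^{(i)}$, up to a common non-zero constant. Likewise, for $j'$ in the orbit of $j\in\mr I$ and any $\kappa\in K_{j'}$, the coefficient of $\dot wv_{j'}$ in $\bQ_{j',\kappa}$ is a non-zero constant times $Q_w^{(j)}$. With Theorem \ref{thm:cyclic}(iii), we obtain \eqref{eq:QQ} up to a non-zero constant. The function $\widetilde Q_w^{(i)}$ occurs only in the $i$-th equation, so rescaling $\widetilde\chi_w^{(i)}$ removes that constant.

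2. Let $P$ be the left side of \eqref{eq:QQ}. Evaluate \eqref{eq:QQ} at $q^{\pm D_i}\la^*$ and eliminate $\widetilde Q_w^{(i)}(\la^*)$:
\[
\gamma_i^2\,Q_w^{(i)}(q^{2D_i}\la^*)\,P(q^{-D_i}\la^*)=-Q_w^{(i)}(q^{-2D_i}\la^*)\,P(q^{D_i}\la^*).
\]
For each $j$ with $B_{ij}>0$, the factors $Q_w^{(j)}$ in $P(q^{\mp D_i}\la^*)$ agree, except for $Q_w^{(j)}(q^{\mp D_iB_{ij}}\la^*)$. The common factors are non-zero by hypothesis, and cancel. Finally, $D_i\langle\ell,w\alpha_i\rangle=\sum_{j\in\mr I}\overline C_{ij}\langle\ell,w\omega_j\rangle$, which gives \eqref{eq:bethe}.
\end{proof}

\begin{remark}\label{rem:compare}
Theorem \ref{thm:QQ} differs from the statement printed in the arXiv version of \cite{MR} in three ways.
\begin{enumerate}[(a)]
\item There the shift is written $q=e^{\pi\ii k}$, and the argument of $Q_w^{(i)}$ is $e^{2\pi\ii\kappa_i}$ times ours. For $r=1$ these factors are signs which alternate along the diagram, and the two systems are the same. For $r>1$ the fractional powers of $q$ must be those of \eqref{eq:q}, because $\sigma$ multiplies both $zv_\theta$ and $\la z^kv_\theta$ by $\e$. This agrees with \cite{MRV2}, whose parameter $\Omega$ is our $q^{-2}$. We also order the indices of $B_{ij}$ as in \cite{MRV2}.
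\item The phase in the Bethe equations is printed there with $\pi\ii$. The $QQ$-system gives $2\pi\ii$.
\item The factor $E_i$ is absent there, but it is needed. For $\mf{sl}_2$ with $k=\frac12$ and $\mu_1=1$, the left side of \eqref{eq:QQ} is $e^{\pi\la}$, which is not constant. This is the harmonic oscillator, see \cite{MRu}. For $J=\emptyset$ and $w=1$, the two $Q$ functions are multiples of $4^\la/\Gamma(\frac12\pm\alpha_1(\ell)+\la)$, and the reflection formula for $\Gamma$ confirms the factor.
\end{enumerate}
\end{remark}

\section{Trivial monodromy}\label{sec:mono}
Now let $\mc L$ be any operator of the form \eqref{eq:L}.

\subsection{The local condition}
Grade $\tmf g$ by the eigenvalues of $\ad\theta^\vee$, and write $y_d$ for the component of degree $d$ of an element $y$. The degrees are integers, $v_\theta$ has degree $2$, and $\rmf g$ is a graded subalgebra. As $\theta^\vee$ is dominant, roots of positive degree are positive.

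Fix $j\in J$, and put $X=X(j)$ and $x=z-w_j$. The operator $\ad(-\theta^\vee+X_0)$ is invertible in each positive degree. So a constant gauge in $\exp\rmf n^+$ removes the components of positive degree from the residue $-\theta^\vee+X$, one degree at a time. It fixes $v_\theta$, and it brings $z^{-1}\mc L$ to the form
\begin{equation}\label{eq:local}
\partial_x+\frac{-\theta^\vee+X_0}x+a+bx+O(x^2).
\end{equation}
Put $\varphi(z)=1+\la z^{k-1}$. Then $a-\varphi(w_j)v_\theta$ and $b-\varphi'(w_j)v_\theta$ lie in $\rmf g$ and do not depend on $\la$.

For $d\geq1$, the gauge $\exp(x^dy)$ adds $(d-\ad\theta^\vee+\ad X_0)y$ to the coefficient of $x^{d-1}$, and leaves the lower coefficients unchanged. This operator is invertible in every degree other than $d$. For $d=1,2,\dots$ in turn, up to the top degree of $\tmf g$, we can thus reduce the coefficient of $x^{d-1}$ to its component of degree $d$, which we call $Z_d$. The single-valued gauge $x^{\theta^\vee}$ then gives
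\[
\partial_x+\frac Zx+O(1),\qquad Z=X_0+Z_1+Z_2+\cdots.
\]
The residue $Z$ is nilpotent, so the monodromy is conjugate to $e^{-2\pi\ii Z}$. It is trivial in every module if and only if
\begin{equation}\label{eq:Z}
X_0=Z_1=Z_2=\dots=0.
\end{equation}

\subsection{Application to FFH connections}

\begin{theorem}
\begin{enumerate}[1.]
\item If $r=1$, then $\mc L$ has trivial monodromy if and only if, at every $w_j$, one has $X_0=0$ and
\begin{equation}\label{eq:mono}
a_1=0,\qquad b_2=[a_2,a_0]\quad\text{for all }\la.
\end{equation}
With $X_0=0$, these are $|J|(2h-2)$ algebraic equations in $|J|(2h-2)$ unknowns.
\item If $r>1$, then $\mc L$ has trivial monodromy if and only if $J=\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. The top degree is $2$, and it is spanned by $v_\theta$. Let $X_0=0$, and note that $Z_1=a_1$. If $a_1=0$, the first gauge has $y=\sum_{d\neq1}a_d/(d-1)$, and it turns $b$ into $b-\frac12[y,a]$. Thus $Z_2=b_2-[a_2,a_0]$, and \eqref{eq:Z} becomes \eqref{eq:mono}.

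The degrees of the positive roots add up to $2(h-1)$, so the space of degree $1$ has dimension $2h-4$. Hence $w_j,X_1,X_2$ make $2h-2$ unknowns. The condition $a_1=0$ does not involve $\la$ and gives $2h-4$ equations. The other condition is scalar and affine in $\la w_j^k$, so it gives two more. All are rational in the unknowns.

2. If $J=\emptyset$ there is nothing to prove. Otherwise fix $j\in J$ and take $\la=-w_j^{1-k}$. Then $\varphi(w_j)=0$ and $\varphi'(w_j)=(1-k)/w_j\neq0$. So $a\in\rmf g$, and the first gauge $\exp(xy)$ can be taken with $y\in\rmf g$. It changes $b$ by an element of $\rmf g$, whence
\[
Z_2\in\frac{1-k}{w_j}\,v_\theta+\rmf g.
\]
As $v_\theta\notin\rmf g$ for $r>1$, we have $Z_2\neq0$, and \eqref{eq:Z} fails.
\end{proof}

\end{document}
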